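\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Plog}{\mathcal{P}^{\log}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Entropy numbers in $2$-microlocal spaces]{Entropy numbers of embeddings of variable exponent $2$-microlocal spaces and applications}
\author{Claude}
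\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to constants, the entropy numbers of every embedding between two $2$-microlocal Besov spaces, and between two $2$-microlocal Triebel--Lizorkin spaces, with variable exponents. The weights are arbitrary admissible sequences and no relation between the exponents is assumed, so all limiting cases are included. The first entropy number yields necessary and sufficient conditions for Sobolev type embeddings. We also obtain a formula of Weyl type for spaces of variable smoothness.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the embeddings
\begin{equation}\label{emb}
\id:\ A^{\w^0}_{p_0(\cdot),q_0(\cdot)}\longrightarrow A^{\w^1}_{p_1(\cdot),q_1(\cdot)},\qquad A\in\{B,F\},
\end{equation}
between $2$-microlocal Besov or Triebel--Lizorkin spaces on $\Rn$ with variable exponents. We find the exact order of their entropy numbers $e_k$ for all admissible weights and all $\log$-H\"older continuous exponents. In particular, we decide when \eqref{emb} is continuous and when it is compact. Our starting point is the work of Almeida and Caetano \cite{AC2}, where atomic and molecular decompositions of these spaces were established and applied to Sobolev type embeddings.

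The two scales, developed in \cite{DHR,AH,Kem,AC1}, contain variable exponent Sobolev spaces, weighted spaces and spaces of variable smoothness. As far as we know, the embedding theorems available in this generality give sufficient conditions only. We refer to \cite{Vyb,AH,AC1,AC2}, to \cite{GKV} for embeddings of Franke--Jawerth type, and to \cite{Dym} for recent compactness results on metric spaces.

Much more is known for constant exponents. Criteria for continuity can be found in \cite{KLSS} for Besov spaces and, at the level of sequence spaces, in \cite{Ver} for Triebel--Lizorkin spaces. Entropy numbers, which control the eigenvalues of related operators, have been computed on bounded domains \cite{BS,ET}, for polynomial and other regular weights \cite{HT,KLSS,Kuh}, and for $2$-microlocal weights built from the distance to a $d$-set \cite{LS}. Each of these results concerns a special family of weights, and the limiting cases need separate arguments.

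Our main result, Theorem~\ref{main}, gives one formula for each scale, valid for every $k$ and every pair of weights. To our knowledge it is new even for constant exponents. Its case $k=1$ characterizes the continuity of \eqref{emb} (Corollaries~\ref{cor:norm} and~\ref{cor:smooth}). For Triebel--Lizorkin spaces of variable smoothness it shows that the classical rate $k^{-(s_0-s_1)/n}$ has to be replaced by a variable Lebesgue quasi-norm of the function $k^{-(s_0(\cdot)-s_1(\cdot))/n}$ (Corollary~\ref{cor:weyl}). Embeddings from one of the two scales into the other are not treated here.

Several ideas come from earlier work. The two ways of building separated sets, by changing signs and by changing supports, are those behind Sch\"utt's theorem \cite{Sch} and its vector-valued versions \cite{EN,MU}. Upper bounds through a restricted choice of finitely many coefficients appear in \cite{BS,CDDD,Tem}. The use of medians is taken from Frazier and Jawerth \cite{FJ}, and Proposition~\ref{factor} is a variable exponent form of a factorization of Cohn and Verbitsky \cite{CV}. What we add is a way of enlarging the two factors so that the upper and the lower bound are governed by the same quantity, whatever the weights and the exponents are.

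Sections~\ref{sec:prelim} and~\ref{sec:spaces} contain background material and the reduction to a discrete problem. The main theorem is stated in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. Its proof is given in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $r_+=\max\{r,0\}$ and $r_-=\max\{-r,0\}$. We agree that $1/\infty=0$, that $t^0=1$ for $t\ge0$, and that $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The constants in $\lesssim$ and $\approx$ may depend on $n$, on the exponents and on the admissibility constants of the weights, but never on $k$. In statements involving a number $K\ge1$ they may also depend on $K$.

For $j\in\N_0$ let $\D_j$ be the set of cubes $Q=2^{-j}(m+[0,1)^n)$, $m\in\mathbb Z^n$, with corners $x_Q=2^{-j}m$, and let $\D=\bigcup_j\D_j$. All cubes below belong to $\D$. For a function $g$ we put $g_Q=g(x_Q)$. For a sequence of functions $(w_j)$ we put $w_Q=w_j(x_Q)$ if $Q\in\D_j$. We fix
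\[
\gamma_Q=c\,|Q|^2(1+|x_Q|)^{-n-1},\qquad\text{with $c\in(0,1]$ such that }\sum_{Q\in\D}\gamma_Q\le\tfrac12 .
\]

\subsection{Variable exponents}
A bounded function $g$ belongs to $C^{\log}_{\rm loc}$ if $|g(x)-g(y)|\le c/\log(e+1/|x-y|)$. It belongs to $C^{\log}$ if, in addition, $|g(x)-g_\infty|\le c/\log(e+|x|)$ for some number $g_\infty$. The oscillation of such a function on $Q$ is at most $c/\log(1/\gamma_Q)$. Hence
\begin{equation}\label{freeze}
t^{g(x)}\approx t^{g(y)}\qquad\text{for }g\in C^{\log},\quad x,y\in Q,\quad \gamma_Q\le t\le K/|Q|.
\end{equation}
The class $\Plog$ consists of all $p:\Rn\to(0,\infty]$ with $1/p\in C^{\log}$, and $p^-$, $p^+$ are the infimum and the supremum of $p$. The space $L_\px$ carries the Luxemburg quasi-norm of $\varrho_\px(f)=\int\phi_{p(x)}(|f(x)|)\,dx$. Here $\phi_p(t)=t^p$ for finite $p$, while $\phi_\infty(t)$ is $0$ for $t\le1$ and $\infty$ otherwise.

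\subsection{Mixed sequence spaces}
Throughout, $p,q\in\Plog$. In the \emph{$F$ case} we also assume $p^+,q^+<\infty$, and $\cL_{p,q}$ denotes the space $L_\px(\ell_\qx)$ with quasi-norm $\big\|\,\|(f_j(\cdot))_j\,|\,\ell_{\qx}\|\,\big|\,L_\px\big\|$. In the \emph{$B$ case}, $\cL_{p,q}$ denotes the space $\ell_\qx(L_\px)$ of \cite{AH}, whose closed unit ball is given by
\[
\sum_{j\ge0}\inf\big\{t>0:\ \varrho_\px\big(f_j/t^{1/\qx}\big)\le1\big\}\le1 .
\]
Let $\eta_{j,N}(x)=2^{jn}(1+2^j|x|)^{-N}$. If $p^-,q^->1$ and $N$ is large, then in both cases
\begin{equation}\label{conv}
\|(\eta_{j,N}*f_j)_j\,|\,\cL_{p,q}\|\lesssim\|(f_j)_j\,|\,\cL_{p,q}\| ;
\end{equation}
see \cite[Lemma~2.4]{AC2} and the references given there.

\subsection{Entropy numbers}
For a linear map $T$ and quasi-normed spaces $X,Y$, the number $e_k(T:X\to Y)$, $k\in\N$, is the infimum of all $t>0$ such that the image of the unit ball of $X$ is covered by $2^{k-1}$ balls of radius $t$ in $Y$. It is infinite unless $T$ maps $X$ boundedly into $Y$. One has $e_1(T)\approx\|T\|$, and $T$ is compact if and only if $e_k(T)\to0$.

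\section{$2$-microlocal spaces and their discretization}\label{sec:spaces}

A sequence $\w=(w_j)_{j\ge0}$ of positive measurable functions is \emph{admissible} if, for some constants $c,\alpha,\alpha_1,\alpha_2$,
\[
w_j(x)\le c\,w_j(y)(1+2^j|x-y|)^\alpha,\qquad 2^{\alpha_1}w_j\le w_{j+1}\le2^{\alpha_2}w_j .
\]
Let $\{\varphi_j\}$ be an admissible Littlewood--Paley system as in \cite[Section~3]{AC2}. The space $A^\w_{\px,\qx}$ consists of all $f\in\cS'$ for which $\|(w_j\,\varphi_j*f)_j\,|\,\cL_{p,q}\|$ is finite. The sequence spaces $X_{p,q}$ and $X^\w_{p,q}$ are defined, for $\lambda=(\lambda_Q)_{Q\in\D}$, by
\[
\|\lambda\,|\,X_{p,q}\|=\Big\|\Big(\sum_{Q\in\D_j}|\lambda_Q|\chi_Q\Big)_j\,\Big|\,\cL_{p,q}\Big\|,\qquad
\|\lambda\,|\,X^\w_{p,q}\|=\|(w_Q\lambda_Q)\,|\,X_{p,q}\| .
\]

\begin{lemma}\label{sets}
If $E_Q\subset3Q$ and $|E_Q|\ge|Q|/K$, then replacing $\chi_Q$ by $\chi_{E_Q}$ gives an equivalent quasi-norm in $X_{p,q}$.
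\end{lemma}

\begin{proof}
Let $0<r<\min\{1,p^-,q^-\}$. Each of the functions $(\sum_{Q\in\D_j}|\lambda_Q|\chi_Q)^r$ and $(\sum_{Q\in\D_j}|\lambda_Q|\chi_{E_Q})^r$ is at most a constant times the convolution of the other with $\eta_{j,N}$. Apply \eqref{conv} with the exponents $p/r$ and $q/r$.
\end{proof}

Thus $X^\w_{p,q}$ is the space $b^\w_{\px,\qx}$ or $f^\w_{\px,\qx}$ of \cite{AC2}, where centered cubes are used. For $\iota\in\{0,1\}^n$ and $Q\in\D_j$ let $Q^\iota$ be the child of $Q$ with corner $x_Q+2^{-j-1}\iota$. Let $S_\iota\lambda$ have the entry $\lambda_Q$ at $Q^\iota$ and zeros elsewhere. The lemma and the admissibility of $\w$ give
\begin{equation}\label{shift}
\|S_\iota\lambda\,|\,X^\w_{p,q}\|\approx\|\lambda\,|\,X^\w_{p,q}\| .
\end{equation}

We quote two results, both valid for all sufficiently large $N$.
\begin{enumerate}
\item[(a)] \cite[Theorem~3.1]{AC1} Replacing $\varphi_j*f$ by
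\[
\varphi_j^*f(x)=\sup_y|\varphi_j*f(y)|(1+2^j|x-y|)^{-N}
\]
gives an equivalent quasi-norm in $A^\w_{\px,\qx}$.
\item[(b)] \cite[Proposition~4.6, Theorem~4.9]{AC2} Suppose that, for $Q\in\D_j$ and $|\beta|\le N$,
\[
|D^\beta\psi_Q(x)|\le2^{j|\beta|}(1+2^j|x-x_Q|)^{-2N},
\]
and that the moments of $\psi_Q$ of order less than $N$ vanish if $j\ge1$. Then for $\lambda\in X^\w_{p,q}$ the series $\sum\lambda_Q\psi_Q$ converges in $\cS'$, and the quasi-norm of its sum in $A^\w_{\px,\qx}$ is at most $c\,\|\lambda\,|\,X^\w_{p,q}\|$.
\end{enumerate}

From now on we fix two spaces as in \eqref{emb} and write
\[
\mu_j=w_j^1/w_j^0,\qquad X_i=X_{p_i,q_i}\ \ (i=0,1),\qquad T\lambda=(\mu_Q\lambda_Q)_{Q\in\D}.
\]

\begin{proposition}\label{wavelet}
The embedding \eqref{emb} satisfies $e_k(\id)\approx e_k(T:X_0\to X_1)$.
\end{proposition}

\begin{proof}
Take the tensor product Meyer wavelet basis \cite{Mey}. Attach the translated scaling functions to the cubes of $\D_0$. Attach the $2^n-1$ wavelets located at a cube $Q$ to its children $Q^\iota$, $\iota\ne0$. This gives an orthogonal system $(\psi_Q)_{Q\in\D'}$, $\D'\subset\D$, in which every $f\in\cS'$ has an expansion $f=\sum\lambda_Q\psi_Q$. Normalized in $L_\infty$, the $\psi_Q$ satisfy (b) up to a constant factor.

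The spectrum of $\psi_Q$, $Q\in\D_j$, meets that of $\varphi_l$ only if $|l-j|\le C$. Hence $|\lambda_Q|\lesssim\sum_{|l-j|\le C}\varphi_l^*f(x)$ for $x\in Q$. By (a) and (b), $f\mapsto\lambda$ is an isomorphism of $A^\w_{\px,\qx}$ onto the sequences in $X^\w_{p,q}$ supported on $\D'$. These form a coordinate subspace of $X^\w_{p,q}$. By \eqref{shift} with $\iota\ne0$, they also contain a coordinate subspace isomorphic to $X^\w_{p,q}$. None of these maps depends on $\w,p,q$, and the claim follows.
\end{proof}

We now remove the variation of the exponents inside the cubes. For non-negative sequences $a=(a_Q)$ and $b=(b_Q)$ define
\begin{align*}
[a]_1&=\sup_j\sum_{Q\in\D_j}a_Q|Q|,&[b]_2&=\sum_j\sup_{Q\in\D_j}b_Q&&\text{($B$ case)},\\
[a]_1&=\int_\Rn\sup_Qa_Q\chi_Q\,dx,&[b]_2&=\sup_{R\in\D}\frac1{|R|}\sum_{Q\subset R}b_Q|Q|&&\text{($F$ case)}.
\end{align*}
In both cases $a_Q\le[a]_1/|Q|$, $b_Q\le[b]_2$ and
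\begin{equation}\label{pair}
\sum_Qa_Qb_Q|Q|\le[a]_1[b]_2 .
\end{equation}
In the $F$ case this is Carleson's lemma, obtained by summing over the maximal cubes with $a_Q>t$ and integrating in $t$. The sequences $a_Q^\circ=\gamma_Q/|Q|$ and $b^\circ_Q=2^{-j}$, $Q\in\D_j$, satisfy $[a^\circ]_1\le\frac12$ and $[b^\circ]_2\le2$.

\begin{proposition}\label{factor}
\begin{enumerate}
\item[(i)] If $[a]_1,[b]_2\le K$, then $\|(a_Q^{1/p_Q}b_Q^{1/q_Q})\,|\,X_{p,q}\|\lesssim1$.
\item[(ii)] If $\|\lambda\,|\,X_{p,q}\|\le1$, then $|\lambda_Q|\lesssim a_Q^{1/p_Q}b_Q^{1/q_Q}$ for some positive sequences with $[a]_1,[b]_2\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $1/p$ and $1/q$ are bounded, constant factors in $a$ and $b$ are harmless. In (i) we may add $a^\circ$ and $b^\circ$ to $a$ and $b$, and the sequences built for (ii) will dominate $a^\circ$ and $b^\circ$. By \eqref{freeze} we can then replace $p_Q$ and $q_Q$ by the values of $p$ and $q$ at any points of $Q$.

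\emph{Step 1}: The $B$ case. Assertion (i) is now immediate from the description of the unit ball. For (ii), let $f_j=\sum_{Q\in\D_j}|\lambda_Q|\chi_Q$. There are $b_j\ge2^{-j}$ with $\sum b_j\le3$ and $\varrho_\px(f_j/b_j^{1/\qx})\le1$. For $Q\in\D_j$ and a small $c>0$ put
\[
b_Q=b_j,\qquad y_Q=c|\lambda_Q|b_j^{-1/q_Q},\qquad a_Q=a^\circ_Q+\frac1{|Q|}\int_Q\phi_{p(x)}(y_Q)\,dx .
\]
Then $[a]_1\le2$. At some $x\in Q$ we have $\phi_{p(x)}(y_Q)\le a_Q$, and so $y_Q\le a_Q^{1/p(x)}$.

\emph{Step 2}: The $F$ case. For (i) let $E_Q$ be the set of $x\in Q$ with $\sum_{P\subset Q}b_P\chi_P(x)\le2[b]_2$. Then $|E_Q|\ge|Q|/2$. Considering the largest $Q$ with $x\in E_Q$, we see that $\sum_Qb_Q\chi_{E_Q}(x)\le2[b]_2$. By Lemma~\ref{sets}, the quasi-norm in (i) is at most a constant times $\|(\sup_Qa_Q\chi_Q)^{1/\px}\,|\,L_\px\|\lesssim1$.

For (ii) let $g(x)=(\sum_Q|\lambda_Q|^{q(x)}\chi_Q(x))^{1/q(x)}$, and put
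\[
a_Q=a_Q^\circ+\inf\big\{t>0:\ |\{x\in Q:g(x)^{p(x)}>t\}|\le|Q|/2\big\}.
\]
The union of the cubes with $a_Q-a_Q^\circ>t$ has measure at most $2|\{g^{\px}>t\}|$. Hence $[a]_1\le3$. The set $E_Q=\{x\in Q:g(x)^{p(x)}\le a_Q\}$ has measure at least $|Q|/2$. For a small $c>0$, the numbers $y_Q=c|\lambda_Q|a_Q^{-1/p_Q}$ satisfy $y_Q\,g\le|\lambda_Q|$ on $E_Q$, so that $\sum_Qy_Q^{q(x)}\chi_{E_Q}(x)\le1$ almost everywhere. Put
\[
b_Q=b^\circ_Q+\frac1{|E_Q|}\int_{E_Q}y_Q^{q(x)}\,dx .
\]
Then $[b]_2\le4$, and $y_Q\le b_Q^{1/q(x)}$ at some $x\in E_Q$.
\end{proof}

\begin{corollary}\label{separate}
Let $[a]_1,[b]_2\le K$, and let $\Gamma\subset\D$ satisfy $\sum_{Q\in\Gamma}a_Qb_Q|Q|\ge1/K$. If $|\lambda_Q|\ge a_Q^{1/p_Q}b_Q^{1/q_Q}$ for $Q\in\Gamma$, then $\|\lambda\,|\,X_{p,q}\|\gtrsim1$.
\end{corollary}

\begin{proof}
Let $\kappa=1/(4K^2)$ and $D=1/p^-+1/q^-$. If the quasi-norm is small enough, Proposition~\ref{factor} gives $|\lambda_Q|<\kappa^D(a_Q')^{1/p_Q}(b_Q')^{1/q_Q}$ with $[a']_1,[b']_2\le1$. Then every $Q\in\Gamma$ satisfies $a_Q\le\kappa a_Q'$ or $b_Q\le\kappa b_Q'$. Now \eqref{pair} yields $1/K\le2\kappa K$, which is false.
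\end{proof}

\section{Entropy numbers of embeddings}\label{sec:main}

Besides $\mu_j$, the answer involves only the functions
\[
\delta=\frac1{p_1}-\frac1{p_0},\qquad\tau=\frac1{q_1}-\frac1{q_0},
\]
which may change sign. Define $p^*,q^*\in\Plog$ by $1/p^*=\delta_+$ and $1/q^*=\tau_+$. Let $\theta(u)=\min\{u,2^{1-u}\}$ and, for $d\in\mathbb R$, $z\in[0,\infty]$ and $m\ge1$,
\[
\Theta_d(z,m)=\sup\{\theta(u):\ 0<u\le m,\ \ z>(u/m)^d\}.
\]
Explicitly,
\[
\Theta_d(z,m)=\begin{cases}\min\{1,\,mz^{1/d}\}&\text{if }d>0,\\ 0&\text{if }d\le0,\ z\le1,\\ 1&\text{if }d=0,\ z>1,\\ \min\{1,\,2^{1-mz^{1/d}}\}&\text{if }d<0,\ z>1.\end{cases}
\]
For $m=1$ and $t>0$ we note that
\begin{equation}\label{theta}
\begin{aligned}
z\le t^{d_+}&\ \Longrightarrow\ \Theta_d(z,1)\le t,\\
\Theta_d(z,1)<1\ \text{ and }\ \Theta_d(z,1)\le t&\ \Longrightarrow\ z\le t^{d_+},\\
\Theta_d(z,1)=t&\ \Longrightarrow\ z\ge t^d .
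\end{aligned}
\end{equation}

The following quantities depend on $k\in\N$ and $\eps>0$. In the $B$ case we write $\bar u=\max\{u,1\}$ and put
\begin{align*}
S_j(u,m)&=\sum_{Q\in\D_j}\Theta_{\delta_Q}\big(\eps^{-1}\mu_Q|Q|^{\delta_Q}(k/u)^{\tau_Q},\,m\big),\\
U_j&=\sup\{u:\ 0<u\le k,\ \ S_j(u,\bar u)\ge\bar u\},\\
V_j&=\sup\{\theta(u):\ 0<u\le k,\ \ S_j(u,1)\ge1\}.
\end{align*}
In the $F$ case let $G_j(x)=\|(\mu_i(x))_{i\ge j}\,|\,\ell_{q^*(x)}\|$. For $R\in\D_j$ let
\[
M_R=\inf\big\{z>0:\ |\{x\in R:G_j(x)>z\}|\le|R|/2\big\}
\]
be the median of $G_j$ on $R$, and put
\[
W(x)=\sup_{R\ni x}\frac1{|R|}\,\Theta_{\delta(x)}\big(\eps^{-1}M_R|R|^{\delta(x)},\,k\big).
\]
All of $U_j$, $V_j$ and $W$ are non-increasing in $\eps$.

\begin{theorem}\label{main}
Let $\w^0,\w^1$ be admissible and let $p_0,p_1,q_0,q_1\in\Plog$. Then, uniformly in $k\in\N$,
\begin{equation}\label{mainB}
e_k\big(\id:B^{\w^0}_{p_0(\cdot),q_0(\cdot)}\to B^{\w^1}_{p_1(\cdot),q_1(\cdot)}\big)\approx\inf\Big\{\eps>0:\ \sum_{j\ge0}(U_j+V_j)<k\Big\}.
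\end{equation}
If the four exponents are bounded, then also
\begin{equation}\label{mainF}
e_k\big(\id:F^{\w^0}_{p_0(\cdot),q_0(\cdot)}\to F^{\w^1}_{p_1(\cdot),q_1(\cdot)}\big)\approx\inf\Big\{\eps>0:\ \int_\Rn W\,dx<k\Big\}.
\end{equation}
In each case the embedding is continuous if and only if the right-hand side is finite for $k=1$, and compact if and only if it tends to zero as $k\to\infty$.
\end{theorem}

\begin{remark}
The number $\Theta_d$ measures how many bits one coefficient contributes. In \eqref{mainB}, $U_j$ counts the bits stored inside level $j$, and $V_j$ those stored in the choice of the levels. For instance, if $\delta=\tau=0$, both formulas show that $e_k$ has the order of the $k$-th largest of the numbers $\mu_Q$. For \eqref{mainF} this uses \eqref{sparse} below and the relation $e_{2k}\approx e_k$, which holds for every embedding \eqref{emb} by Lemma~\ref{doubling}.
\end{remark}

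\section{Applications}\label{sec:appl}

\subsection{Sobolev type embeddings}
The first corollary replaces the sufficient conditions of \cite[Proposition~3.2 and Section~6]{AC2} by a characterization.

\begin{corollary}\label{cor:norm}
The quasi-norm of \eqref{emb}, finite or not, is equivalent to
\[
\big\|(2^{jn\delta_-(\cdot)}\mu_j)_j\,\big|\,\ell_{q^*(\cdot)}(L_{p^*(\cdot)})\big\|
\]
in the $B$ case. In the $F$ case it is equivalent to $\|Z\,|\,L_{p^*(\cdot)}\|$, where
\[
Z(x)=\sup_{R\ni x}M_R|R|^{-\delta_-(x)} .
\]
\end{corollary}

\begin{proof}
\emph{Step 1}: The $B$ case. By \eqref{freeze} and Proposition~\ref{factor}, the stated quasi-norm is equivalent to the infimum of all $\eps$ such that
\begin{equation}\label{Bcrit}
\mu_Q\le\eps\,|Q|^{(\delta_Q)_-}(a'_Q)^{(\delta_Q)_+}(b'_Q)^{(\tau_Q)_+}\quad\text{for some }a',b'\text{ with }[a']_1,[b']_2\le3 .
\end{equation}
Assume \eqref{Bcrit} and let $[a]_1,[b]_2\le1$. Since $a_Q+a'_Q\le4/|Q|$ and $b_Q+b_Q'\le4$, we have $\mu\,a^{1/p_0}b^{1/q_0}\lesssim\eps(a+a')^{1/p_1}(b+b')^{1/q_1}$ at every cube. Hence $\|T\|\lesssim\eps$.

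Conversely, let $k=1$ and $\sum(U_j+V_j)<1$. Here $U_j=V_j$, so $b_j=U_j+2^{-j-1}<1$, and both $S_j(b_j,1)$ and $S_j(1,1)$ are less than $1$. For $Q\in\D_j$ let $t_Q$ be $\gamma_Q$ plus the terms of $Q$ in these two sums. We apply \eqref{theta} to the first sum if $\tau_Q>0$ and to the second otherwise. This gives \eqref{Bcrit} with $a'_Q=t_Q/|Q|$ and $b'_Q=b_j$.

\emph{Step 2}: The $F$ case. For $k=1$ the formula for $\Theta_d$ shows that $W(x)\le\phi_{p^*(x)}(Z(x)/\eps)$, with equality if $M_R|R|^{\delta(x)}\le\eps$ for all $R\ni x$. The inequality gives $e_1\lesssim\|Z\,|\,L_{p^*(\cdot)}\|$.

If $\int W<1$, then each $R$ contains a point with $|R|W(x)<1$, and there $M_R|R|^{\delta(x)}\le\eps$. By \eqref{freeze}, $M_R|R|^{\delta(\cdot)}\le C\eps$ on all of $R$. So equality holds with $C\eps$ in place of $\eps$, and $\varrho_{p^*(\cdot)}(Z/(C\eps))<1$.
\end{proof}

For $w_j=2^{js(\cdot)}$ with $s\in C^{\log}_{\rm loc}$ one writes $F^{s(\cdot)}_{\px,\qx}$. In \cite{Vyb} the index $q$ is allowed to change when $\inf(s_0-s_1)>0$. The exact condition is as follows.

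\begin{corollary}\label{cor:smooth}
Let $s_0,s_1\in C^{\log}_{\rm loc}$, let $p_i,q_i\in\Plog$ be bounded, and put $\sigma=s_0-s_1$. Then $F^{s_0(\cdot)}_{p_0(\cdot),q_0(\cdot)}\hookrightarrow F^{s_1(\cdot)}_{p_1(\cdot),q_1(\cdot)}$ if and only if
\[
\sigma\ge n\Big(\frac1{p_0}-\frac1{p_1}\Big)_+\qquad\text{and}\qquad\sigma^{-(1/q_1-1/q_0)_+}\in L_{p^*(\cdot)} .
\]
Here $0^0=1$, and $0^{-t}=\infty$ for $t>0$.
\end{corollary}

\begin{proof}
We have $Z\gtrsim\sup_j2^{-j(\sigma-n\delta_-)}$, so the first condition is necessary. Assume it, and put $g=\sigma^{-\tau_+}$. Where $\sigma,\tau>0$ we have
\[
(1-2^{-\sigma/\tau})^{-\tau}\approx(\sigma+\tau)^\tau\sigma^{-\tau}\approx g .
\]
Consequently $G_j\approx2^{-j\sigma}g$ everywhere. By Chebyshev's inequality, $Z^t$ is at most a constant times the Hardy--Littlewood maximal function of $g^t$, for any fixed $t>0$. The maximal operator is bounded on $L_{p^*(\cdot)/t}$ for $t<(p^*)^-$ \cite[Theorem~4.3.8]{DHHR}. So the second condition is sufficient.

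For its necessity let $x\in R\in\D_j$ with $1\le j\le1+1/\sigma(x)$. Then $\sigma\lesssim1/j$ on $R$, so $G_j\gtrsim j^{\tau_+(x)}$ on $R$. Taking the supremum over these $j$ gives $Z(x)\gtrsim g(x)$.
\end{proof}

\subsection{A formula of Weyl type}
Let $\langle x\rangle=1+|x|$. In the next result the constants may depend on all the data except $k$.

\begin{corollary}\label{cor:weyl}
Let $s_0,s_1\in C^{\log}$, let $p_i,q_i\in\Plog$ be bounded, and assume that $\sigma=s_0-s_1$ satisfies $\inf(\sigma-n\delta_-)>0$. Define $r$ by $1/r=\sigma/n+\delta$. Consider \eqref{emb} with $A=F$, $w^0_j=2^{js_0(\cdot)}\langle\cdot\rangle^\alpha$ and $w_j^1=2^{js_1(\cdot)}$.
\begin{enumerate}
\item[(i)] If $\alpha>n/r_\infty$, then
$
e_k\approx\big\|k^{-\sigma(\cdot)/n}\langle\cdot\rangle^{-\alpha}\,\big|\,L_{r(\cdot)}\big\| .
$
\item[(ii)] If $\sigma$ and $\delta$ are constant and $\alpha=n/r$, then $e_k\approx k^{-\sigma/n}(\log k)^{\alpha/n}$ for $k\ge2$.
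\end{enumerate}
\end{corollary}

\begin{proof}
Since $\inf\sigma>0$, we have $M_R|R|^{\delta(x)}\approx\langle x\rangle^{-\alpha}|R|^{1/r(x)}$ for $x\in R$. We use the right-hand side in the definition of $W$, which changes the infimum in \eqref{mainF} by a bounded factor. Put
\[
\rho(x)=k\big(\eps^{-1}k^{-\sigma(x)/n}\langle x\rangle^{-\alpha}\big)^{r(x)},\qquad y=\rho(x)|R| .
\]
The condition on $u$ in the definition of $\Theta$ becomes $y^{1/r}>u^\delta$. If $y>1$, then $\Theta=1$. Let $y\le1$. For $\delta>0$ the condition implies $u<y^{1+c}$, for $\delta<0$ it implies $u>y^{-c}$, and for $\delta=0$ it fails; here $c>0$ is independent of $x$. So $\Theta\lesssim y^{1+c}$ for $y\le1$. It follows that
\begin{equation}\label{Wrho}
2^{-n}\rho\,\chi_{\{\rho>1\}}\le W\lesssim\min\{\rho,\rho^{1+c}\}.
\end{equation}
It suffices to consider large $k$.

(i) Let $N_k$ be the stated quasi-norm. For $\eps=CN_k$ with large $C$, \eqref{Wrho} gives $\int W<k$. For $\eps=N_k/C$ we have $\int\rho\ge2^{n+1}k$, and it remains to check that $\int_{\{\rho\le1\}}\rho=o(k)$. The ball $|x|\le k^{1/(2n)}$ contributes $O(k^{1/2})$. Outside it, $k^{\sigma(x)}\approx k^{\sigma_\infty}$ and $\alpha r(x)\ge n+\kappa$ for a fixed $\kappa>0$. Restricting the quasi-norm to a fixed distant ball shows that $N_k\ge c_\beta k^{-\sigma_\infty/n-\beta}$ for every $\beta>0$. So the exterior contributes $O(k^{1+\beta r^+-\kappa/(2n)})$, which is $o(k)$ for small $\beta$.

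(ii) Now $\rho=\Lambda\langle\cdot\rangle^{-n}$ with $\Lambda=k(\eps^{-1}k^{-\sigma/n})^r$. By \eqref{Wrho}, $\int W\approx\Lambda\log\Lambda$ for $\Lambda\ge2$. Hence the infimum corresponds to $\Lambda\approx k/\log k$.
\end{proof}

\begin{remark}
Let $\delta$ be constant and $\sigma(x)=\sigma_0+\min\{1,|x|\}^\beta$ with $\beta>0$. Then (i) gives
\[
e_k\approx k^{-\sigma_0/n}(\log k)^{-(\sigma_0+n\delta)/\beta},\qquad k\ge2 .
\]
Thus $e_k$ detects how flat $\sigma$ is at its minimum. Part (ii) is the limiting case for polynomial weights considered in \cite{HT}. It holds for all $q_0,q_1$, whereas for Besov spaces the order in this case depends on $q_0$ and $q_1$ \cite{KLSS}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proofs}

By Proposition~\ref{wavelet} we may work with $T:X_0\to X_1$. Multiplying $\w^1$ by a constant multiplies both sides of \eqref{mainB} and \eqref{mainF} by that constant. So we take $\eps=1$. We must show that $e_k(T)\lesssim1$ if the inequality in braces holds, and that $e_k(T)\gtrsim1$ if it fails.

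\subsection{Covering and packing}
Let $\mathcal U$ be the unit ball of $X_0$. Let $H(t)$ be the binary logarithm of the least number of balls of radius $t$ in $X_1$ that cover $T\mathcal U$.

\begin{lemma}\label{doubling}
There is $L>1$ such that $H(t/L)\ge2H(t)$ for all $t>0$. Hence $H(K)\le Kk$ implies $e_k(T)\lesssim1$, and $H(1/K)\ge k/K$ implies $e_k(T)\gtrsim1$.
\end{lemma}

\begin{proof}
We may assume that $T$ is bounded, since otherwise $H\equiv\infty$. If $N\le2^{H(t)}$ is an integer, we can select successively $\lambda^1,\dots,\lambda^N\in\mathcal U$ whose images have mutual distances greater than $t$. Fix $\iota\ne\iota'$. By \eqref{shift}, the $N^2$ sequences $S_\iota\lambda^i+S_{\iota'}\lambda^l$ lie in $C\mathcal U$, and their images have mutual distances at least $ct$. This proves the first claim. The others follow by iterating it a bounded number of times.
\end{proof}

\begin{lemma}\label{upper}
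Let $\G$ be a family of at most $2^{Kk}$ subsets of $\D$, each with at most $Kk$ elements. Suppose that for all positive $a,b$ with $[a]_1,[b]_2\le1$ there are $\Gamma\in\G$ and sequences $\tilde a\ge a$, $\tilde b\ge b$ such that $[\tilde a]_1,[\tilde b]_2\le K$ and
\begin{equation}\label{small}
\mu_Q\le K\,\tilde a_Q^{\,\delta_Q}\,\tilde b_Q^{\,\tau_Q}\qquad\text{for }Q\notin\Gamma .
\end{equation}
Then $e_k(T)\lesssim1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{factor}, for each $\lambda\in\mathcal U$ there is $\Gamma\in\G$ such that the part of $T\lambda$ outside $\Gamma$ has quasi-norm at most $C_1$. Let $t_0$ be $2C_1$ times the quasi-triangle constant of $X_1$. A point within distance $C_1$ of the restriction of $T\lambda$ to $\Gamma$ is then within distance $t_0$ of $T\lambda$. These restrictions lie in finitely many bounded subsets of finite-dimensional spaces, so $H(t_0)<\infty$.

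Cover $T\mathcal U$ by $2^{H(Lt_0)}$ balls of radius $Lt_0$. The restriction of such a ball to $\Gamma$ lies in a ball of the same radius in a space of real dimension at most $2Kk$. By comparison of volumes, it is covered by $2^{Ck}$ balls of radius $C_1$. Therefore
\[
H(t_0)\le H(Lt_0)+Kk+Ck\le\tfrac12H(t_0)+(K+C)k ,
\]
and Lemma~\ref{doubling} applies.
\end{proof}

A \emph{block} is a finite set $\Gamma\subset\D$ together with positive numbers $a_Q,b_Q$, $Q\in\Gamma$, such that $K\mu_Q\ge a_Q^{\delta_Q}b_Q^{\tau_Q}$. Its \emph{mass} is $\sum_{Q\in\Gamma}a_Qb_Q|Q|$.

\begin{lemma}\label{lower}
Let $v_1,\dots,v_N>0$ and $\sum v_s\ge k/K$. Suppose that for each $s$ we have a collection of at least $2^{v_s-1}$ blocks, each of mass at least $v_s/(Kk)$, and that all blocks are pairwise disjoint. Suppose also that every choice of one block from each collection gives sequences $a,b$ (extended by zero) with $[a]_1,[b]_2\le K$. Then $e_k(T)\gtrsim1$.
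\end{lemma}

\begin{proof}
Attaching a sign to each block, we get at least $2^{n_s}$ symbols in collection $s$, where $n_s=\max\{1,\lfloor v_s\rfloor\}$. Label $2^{n_s}$ of them by strings of $n_s$ bits, and give each of these bits the weight $v_s/n_s\le2$. A word of $\sum n_s$ bits selects one symbol from each collection.

Let $V=\sum v_s$. By Hoeffding's inequality, the proportion of words at weighted Hamming distance less than $V/4$ from a given word is at most $e^{-V/16}$. So we can choose at least $e^{V/16}$ words with mutual distances at least $V/4$.

To a word we assign the sequence equal to $\pm a_Q^{1/p_0(x_Q)}b_Q^{1/q_0(x_Q)}$ on the selected blocks, with the selected signs, and to zero elsewhere. It lies in $C\mathcal U$ by Proposition~\ref{factor}. Let $\lambda,\lambda'$ come from two of the chosen words. Consider the blocks of the first word in those collections where the two symbols differ. Their total mass is at least $V/(4Kk)\ge1/(4K^2)$, and on them
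\[
|(T\lambda-T\lambda')_Q|\ge\mu_Q|\lambda_Q|\ge K^{-1}a_Q^{1/p_1(x_Q)}b_Q^{1/q_1(x_Q)} .
\]
By Corollary~\ref{separate}, $\|T\lambda-T\lambda'\,|\,X_1\|\gtrsim1$. Thus $H(c)\ge k/(16K)$ for some $c>0$, and Lemma~\ref{doubling} applies.
\end{proof}

\subsection{Two lemmas on sequences}
The first lemma produces the collections required in Lemma~\ref{lower}.

\begin{lemma}\label{select}
Let $m\ge1$, and let $u_i\in(0,m]$, $i\in I$, satisfy $\sum\theta(u_i)>m/K$. Then there are finitely many disjoint finite sets $I_s\subset I$ and numbers $v_s>0$ such that
\[
\#I_s\ge2^{v_s-1},\qquad u_i\approx v_s\ \ (i\in I_s),\qquad\sum_sv_s\approx m .
\]
\end{lemma}

\begin{proof}
Fix a large integer $l_0=l_0(K)$. Suppose first that the indices with $u_i\le2^{l_0}$ contribute more than $m/(2K)$. Take a minimal finite set of them with this property, and use singletons with $v=\theta(u_i)\le1$.

Otherwise, for some $l>l_0$, the indices with $2^{l-1}<u_i\le2^l$ contribute at least $2^{-l}m/K$. Then $2^{-l}m>1/2$, so $N=\lceil2^{-l}m\rceil\le2^{1-l}m$. Each such index contributes at most $2^{1-2^{l-1}}$, so there are at least $2^{2^{l-1}-2}N/K$ of them. For large $l_0$ they contain $N$ disjoint sets with $2^{2^{l-2}}$ elements each. Take $v_s=2^{l-2}$.
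\end{proof}

For the upper bounds we use the following count. If $c_i\ge0$, then
\begin{equation}\label{count}
\#\Big\{\Gamma\text{ finite}:\ \prod_{i\in\Gamma}c_i\ge2^{-t}\Big\}\le2^t\prod_i(1+c_i)\le2^t\exp\Big(\sum_ic_i\Big).
\end{equation}
We also note that, for $u>0$ and $c\ge0$,
\begin{equation}\label{heavy}
\theta(u)\le c\ \text{ and }\ u\ge\min\{1,2c\}\quad\Longrightarrow\quad u\ge1\ \text{ and }\ c\ge2^{1-u}.
\end{equation}
Indeed, $u<1$ would give $2c\le u\le c$.

\begin{lemma}\label{onelevel}
Let $m\ge1$ and $\sum_i\Theta_{d_i}(z_i,m)<m$. Then there is a family $\G$ of at most $2^{5m}$ sets, each with at most $3m$ elements, with the following property. For all $t_i>0$ with $\sum t_i\le1$ there are $\Gamma\in\G$ and $\tilde t_i\ge t_i$ such that $\sum\tilde t_i\le3$ and $z_i\le\tilde t_i^{\,d_i}$ for $i\notin\Gamma$. If $m=1$, one can take $\G=\{\emptyset\}$.
\end{lemma}

\begin{proof}
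Put $c_i=\Theta_{d_i}(z_i,m)$ and
\[
\tilde t_i=\max\big\{t_i,\ \min\{1,2c_i\}/m\big\},\qquad u_i=m\tilde t_i\le m,\qquad\Gamma=\{i:z_i>\tilde t_i^{\,d_i}\}.
\]
For $i\in\Gamma$ we have $\theta(u_i)\le c_i$. By \eqref{heavy}, $u_i\ge1$ and $c_i\ge2^{1-u_i}$. Hence $\#\Gamma\le\sum u_i\le3m$ and $\prod_{i\in\Gamma}c_i\ge2^{-3m}$. Now use \eqref{count}. If $m=1$, an index $i\in\Gamma$ would have $c_i=1$, which is excluded.
\end{proof}

\subsection{Proof of \eqref{mainB}}\mbox{}

\emph{Step 1}: The upper bound. Let $\sum(U_j+V_j)<k$, and let $a,b$ be positive with $[a]_1,[b]_2\le1$. Put
\[
u_j=\max\Big\{k\sup_{Q\in\D_j}b_Q,\ \min\{k,2U_j\}\Big\},
\]
rounded up to an integer if it exceeds $1$. Then $U_j<u_j\le k$ and $\sum u_j\le6k$. In particular $S_j(u_j,\bar u_j)<\bar u_j$.

Let $J=\{j:S_j(u_j,1)\ge1\}$. For $j\in J$ the number $u_j$ is therefore an integer greater than $1$, and $V_j\ge2^{-u_j}$. At each level $j$ we apply Lemma~\ref{onelevel} with
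\[
z_Q=\mu_Q|Q|^{\delta_Q}(k/u_j)^{\tau_Q},\qquad d_Q=\delta_Q,\qquad t_Q=a_Q|Q|,
\]
taking $m=u_j$ for $j\in J$ and $m=1$ for $j\notin J$. Let $\Gamma$ be the union of the resulting sets, so that $\#\Gamma\le18k$. With $\tilde a_Q=\tilde t_Q/|Q|$ and $\tilde b_Q=u_j/k$ we obtain \eqref{small}, and $[\tilde a]_1\le3$, $[\tilde b]_2\le6$.

It remains to count the possible sets $\Gamma$. By \eqref{count} with $c_j=V_j$, there are at most $2^{6k}e^k$ sets $J$. Given $J$, there are at most $2^{6k}$ choices of positive integers $(u_j)_{j\in J}$ with sum at most $6k$. Given these, there are at most $2^{30k}$ choices of $\Gamma$. Lemma~\ref{upper} applies.

\emph{Step 2}: The lower bound if $\sum U_j\ge k/2$. Choose a finite set $J$ and $u_j\in(0,k]$, $j\in J$, with $S_j(u_j,\bar u_j)\ge\bar u_j$ and $k/4<\sum u_j\le2k$. For each $j\in J$ there are cubes $Q\in\D_j$ and numbers $u_Q\in(0,\bar u_j]$ with $\sum\theta(u_Q)>\bar u_j/2$ and
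\[
\mu_Q|Q|^{\delta_Q}(k/u_j)^{\tau_Q}>(u_Q/\bar u_j)^{\delta_Q}.
\]
Each of these cubes is a block, with $a_Q=u_Q/(\bar u_j|Q|)$ and $b_Q=u_j/k$.

Lemma~\ref{select} with $m=\bar u_j$ gives collections $I_{j,s}$ and numbers $v_{j,s}$. Put $v'_{j,s}=v_{j,s}u_j/\bar u_j\le v_{j,s}$. The blocks in $I_{j,s}$ have mass comparable to $v'_{j,s}/k$, and $\sum_{j,s}v'_{j,s}\approx k$. Any choice of one block from each collection has
\[
[a]_1\lesssim\max_j\sum_sv_{j,s}/\bar u_j\lesssim1,\qquad[b]_2\le2 .
\]
Lemma~\ref{lower} applies with the numbers $v'_{j,s}$.

\emph{Step 3}: The lower bound if $\sum V_j\ge k/2$. Choose levels $j$ and $u_j\in(0,k]$ with $S_j(u_j,1)\ge1$ and $\sum\theta(u_j)>k/4$. For each such $j$ there are a finite set $\Gamma_j\subset\D_j$ and numbers $t_Q\in(0,1]$ with
\[
\tfrac12\le\sum_{Q\in\Gamma_j}t_Q\le2,\qquad\mu_Q|Q|^{\delta_Q}(k/u_j)^{\tau_Q}>t_Q^{\delta_Q}.
\]
With $a_Q=t_Q/|Q|$ and $b_Q=u_j/k$, the set $\Gamma_j$ is a block of mass comparable to $u_j/k$. We group these blocks by Lemma~\ref{select} with $m=k$. Any choice of one block from each collection has $[a]_1\le2$ and $[b]_2\lesssim\sum v_s/k\lesssim1$. Lemma~\ref{lower} applies again.\hfill$\square$

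\subsection{Proof of \eqref{mainF}}\mbox{}

\emph{Step 1}: Preparations. For $z>0$ and $x\in R\in\D_j$ put
\[
\beta_Q(z)=\Theta_{\tau_Q}(\mu_Q/z,1),\qquad\Sigma_R(x,z)=\sum_{Q:\,x\in Q\subset R}\beta_Q(z).
\]
There is $C_1$ such that
\begin{equation}\label{link}
G_j(x)\le z\ \Longrightarrow\ \Sigma_R(x,C_1z)<1,\qquad\Sigma_R(x,z)<1\ \Longrightarrow\ G_j(x)\le C_1z .
\end{equation}
Indeed, up to a constant factor in $z$, the bound $G_j(x)\le z$ means that $\mu_i(x)\le z\,t_i^{\tau_+(x)}$, $i\ge j$, for some $t_i\ge2^{-i}$ with $\sum t_i\le3$. By \eqref{freeze} we may replace $x$ here by the corner of the cube of $\D_i$ containing it. Then \eqref{link} follows from \eqref{theta}.

Next, for a finite family $\Gamma\subset\D$, let $\mathcal J(\Gamma)$ be the set of cubes having at least two children that contain cubes of $\Gamma$. Put $\Gamma'=\Gamma\setminus\mathcal J(\Gamma)$. The minimal cubes of $\Gamma$ belong to $\Gamma'$, so $\mathcal J(\Gamma)=\mathcal J(\Gamma')$. A finite forest has no more branching vertices than leaves, so $\#\mathcal J(\Gamma')\le\#\Gamma'$. For $R\in\Gamma'$, the part of $R$ not covered by smaller cubes of $\Gamma$ has measure at least $|R|/2$, and these parts are disjoint. Consequently, for every non-negative sequence $a$,
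\begin{equation}\label{sparse}
\Gamma\subset\Gamma'\cup\mathcal J(\Gamma'),\qquad\#\big(\Gamma'\cup\mathcal J(\Gamma')\big)\le2\,\#\Gamma',\qquad\sum_{R\in\Gamma'}a_R|R|\le2[a]_1 .
\end{equation}

\emph{Step 2}: The upper bound; choice of $\tilde a$ and $\Gamma$. Let $\int W<k$. Call a pair $(R,u)$ \emph{large} if
\[
k\gamma_R\le u\le4k\qquad\text{and}\qquad M_R>C_0\big(u/(k|R|)\big)^{\delta_R}.
\]
By \eqref{freeze} we can fix $C_0$ so that this implies $M_R|R|^{\delta(x)}>(\min\{u,k\}/k)^{\delta(x)}$ for all $x\in R$. Let $c_R=\sup\{\theta(u):(R,u)\text{ is large}\}$. Then $c_R\le|R|W$ on $R$, and so $[(c_R/|R|)]_1\le k$. By \eqref{sparse}, at most $4k/t$ cubes have $c_R>t$. Since $c_R\le1$, this gives
\begin{equation}\label{squares}
\sum_Rc_R^2\le8k .
\end{equation}

Given positive $a,b$ with $[a]_1,[b]_2\le1$, define
\[
h=\sup_R\max\Big\{a_R,\ a_R^\circ,\ \frac{\min\{1,2c_R\}}{k|R|}\Big\}\chi_R,\qquad
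\tilde a_Q=\max_{R\supset Q}\Big(\frac1{|R|}\int_Rh^{1/2}\,dx\Big)^2 .
\]
Then $\int h\le4$, so $\tilde a_Q\le4/|Q|$. The $L_2$ bound for the dyadic maximal operator gives $[\tilde a]_1\le16$. Its weak type bound gives
\begin{equation}\label{slow}
\Big|\bigcup\{Q\subset R:\ \tilde a_Q>64\,\tilde a_R\}\Big|\le|R|/8\qquad\text{for all }R\in\D .
\end{equation}
Moreover $\tilde a\ge a$, and $u_R=k|R|\tilde a_R$ satisfies $\max\{k\gamma_R,\min\{1,2c_R\}\}\le u_R\le4k$.

Let $\Gamma_0$ be the set of all $R$ for which $(R,u_R)$ is large. By \eqref{heavy}, $u_R\ge1$ and $c_R\ge2^{-u_R}$ on $\Gamma_0$. By \eqref{sparse}, applied to finite subfamilies, $\Gamma_0$ is finite and
\[
\#\Gamma_0'\le\sum_{R\in\Gamma_0'}u_R\le32k .
\]
Hence $\prod_{R\in\Gamma_0'}c_R^2\ge2^{-64k}$. By \eqref{count} and \eqref{squares}, $\Gamma_0'$ belongs to a family of at most $2^{64k}e^{8k}$ sets that does not depend on $a$ and $b$. The same is then true of $\Gamma=\Gamma_0'\cup\mathcal J(\Gamma_0')$. This set contains $\Gamma_0$ and has at most $64k$ elements.

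\emph{Step 3}: The upper bound; choice of $\tilde b$. Let $R\notin\Gamma_0$, so that $M_R\le z_R:=C_0\tilde a_R^{\,\delta_R}$. By \eqref{link} and \eqref{slow} there is $E_R\subset R$ with $|E_R|\ge\frac38|R|$ such that, for $x\in E_R$,
\[
\Sigma_R(x,C_1z_R)<1\qquad\text{and}\qquad\tilde a_R\le\tilde a_Q\le64\,\tilde a_R\ \text{ whenever }x\in Q\subset R .
\]
For these cubes $Q$, \eqref{freeze} gives $C_1z_R\le C_2\tilde a_Q^{\,\delta_Q}$ with a fixed $C_2$. Put $b'_Q=\beta_Q(C_2\tilde a_Q^{\,\delta_Q})$ for $Q\notin\Gamma_0$, and $b_Q'=0$ for $Q\in\Gamma_0$. Then $\sum_{x\in Q\subset R}b'_Q<1$ for $x\in E_R$. In particular $b'_R<1$.

Considering the largest $R\notin\Gamma_0$ with $x\in E_R$, we find that $\sum_{Q\notin\Gamma_0}b'_Q\chi_{E_Q}(x)\le1$ for all $x$. Therefore $[b']_2\le8/3$. Let $\tilde b=b+b'$, so that $\tilde b_Q\le2$. By \eqref{theta},
\[
\mu_Q\le C_2\,\tilde a_Q^{\,\delta_Q}\,\tilde b_Q^{\,(\tau_Q)_+}\lesssim\tilde a_Q^{\,\delta_Q}\,\tilde b_Q^{\,\tau_Q}\qquad\text{for }Q\notin\Gamma_0 .
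\]
Lemma~\ref{upper} now gives $e_k(T)\lesssim1$.

\emph{Step 4}: The lower bound; choice of the cubes. Let $\int W\ge k$. We now define $c_R$ as the supremum of $\theta(u)$ over all $u\in[k\gamma_R,k]$ with $M_R>c_0(u/(k|R|))^{\delta_R}$. If $c_0>0$ is small, \eqref{freeze} shows that
\[
W(x)\le\sup_{R\ni x}\max\{c_R,k\gamma_R\}/|R| .
\]
Since $\sum\gamma_R\le\frac12$, there is a finite family $\mathcal F$ of cubes such that $g=\max_{R\in\mathcal F}c_R\chi_R/|R|$ satisfies $\int g>k/4$.

Go through $\mathcal F$ in order of decreasing $c_R/|R|$, and keep a cube if the cubes already kept cover at most a quarter of it. Let $\mathcal R$ be the resulting family. No cube inside a kept cube is kept later. Hence the sets
\[
E_R=R\setminus\bigcup\{P\in\mathcal R:\ P\subsetneq R\},\qquad R\in\mathcal R,
\]
which are disjoint, satisfy $|E_R|\ge\frac34|R|$. Let $O_t$ be the union of the cubes $P\in\mathcal R$ with $c_P/|P|>t$. It covers more than a quarter of every $R\in\mathcal F$ with $c_R/|R|>t$. Thus $|\{g>t\}|\le4|O_t|$, and integration in $t$ gives $\sum_{R\in\mathcal R}c_R>k/16$.

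After discarding cubes with $c_R=0$, we can therefore choose $u_R\in[k\gamma_R,k]$, $R\in\mathcal R$, such that
\[
\sum_{R\in\mathcal R}\theta(u_R)>k/16,\qquad M_R>c_0h_R^{\delta_R},\quad\text{where }h_R=u_R/(k|R|).
\]

\emph{Step 5}: The lower bound; the blocks. Fix $R\in\mathcal R$ and put $z=c_0h_R^{\delta_R}/C_1$. By \eqref{link}, $\Sigma_R(\cdot,z)\ge1$ on more than half of $R$, and hence on a subset of $E_R$ of measure greater than $|R|/4$. Consider the cubes $Q\subset R$ that meet $E_R$ and satisfy
\[
\beta_Q(z)>0,\qquad\sum_{P:\,Q\subsetneq P\subset R}\beta_P(z)<1 .
\]
The sum of $\beta_Q(z)\chi_Q$ over these cubes is at most $2$ everywhere, and at least $1$ on the subset just mentioned. So they include a finite family $\Gamma_R$ with $\sum_{Q\in\Gamma_R}\beta_Q(z)|Q|\ge|R|/8$.

On $\Gamma_R$ put $a_Q=h_R$ and $b_Q=\beta_Q(z)$. By \eqref{theta} and \eqref{freeze},
\[
\mu_Q\ge z\,b_Q^{\tau_Q}\gtrsim a_Q^{\delta_Q}b_Q^{\tau_Q}.
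\]
So $\Gamma_R$ is a block of mass at least $u_R/(8k)$. The blocks are disjoint, because $R$ is the smallest member of $\mathcal R$ containing any given $Q\in\Gamma_R$.

For the same reason, a cube $Q\subset P$ can belong to $\Gamma_R$ only if $R\subset P$ or $R$ is the smallest member of $\mathcal R$ containing $P$. Summing over all blocks, we get for every $P\in\D$
\[
\sum_{Q\subset P}b_Q|Q|\le2|P|+2\sum_{R\in\mathcal R,\ R\subset P}|R|\le5|P| .
\]
Finally, group the blocks by Lemma~\ref{select} with $m=k$. Any choice of one block $\Gamma_{R_s}$ from each collection has $[b]_2\le5$ and $[a]_1\le\sum_su_{R_s}/k\lesssim1$. Lemma~\ref{lower} gives $e_k(T)\gtrsim1$, and the proof of Theorem~\ref{main} is complete.\hfill$\square$

\end{document}
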